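\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Wc}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Prob}{Prob}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{The Wasserstein scheme from large deviations of interacting fluids, and its sharp time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
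We consider $N$ Brownian particles on the $d$-dimensional torus that interact with their neighbours through a potential of Lennard-Jones type. We ask when the functional of the Jordan--Kinderlehrer--Otto scheme, built from the thermodynamic free energy, is the large-deviation rate of one time step $\tau$. Letting $N\to\infty$ and $\tau\to0$ together, we prove that this happens if and only if $N\tau^{d/2}\to\infty$. The result holds in every dimension and at every density and temperature, with no assumption excluding phase transitions. It implies that the Gamma-expansion known for independent particles holds for interacting fluids.
\end{abstract}

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO} discovered that diffusion can be described as a steepest descent of free energy in the Wasserstein metric $W_2$. In their scheme, the state that follows $\rho_0$ after a time $\tau$ minimises
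\begin{equation}\label{eq:JKO}
\rho\mapsto \frac1{4\tau}W_2^2(\rho_0,\rho)+\frac12\Ff(\rho)-\frac12\Ff(\rho_0),
\qquad \Ff(\rho)=\int f(\rho)\,dx+\int\Psi\,d\rho .
\end{equation}
The associated evolution equation is \cite{Otto}
\begin{equation}\label{eq:PDE}
\partial_t\rho=\Delta P(\rho)+\dv(\rho\nabla\Psi),\qquad P(\rho)=\rho f'(\rho)-f(\rho).
\end{equation}

When $f$ is the entropy, the scheme has a microscopic explanation. For independent Brownian particles, the probability that the empirical measure moves from $\rho_0$ to $\rho$ in time $\tau$ decays like $\exp(-NJ_\tau(\rho|\rho_0))$, and $J_\tau$ agrees with \eqref{eq:JKO} as $\tau\to0$ in the sense of Gamma-convergence. This was proved for nearly uniform densities on an interval by Adams, Dirr, Peletier and Zimmer \cite{ADPZ}, on the line by Duong, Laschos and Renger \cite{DLR}, and in all dimensions by Erbar, Maas and Renger \cite{EMR}.

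These results leave two questions. The first, raised in \cite{ADPZ}, is whether the explanation extends to interacting particles, and thus to nonlinear equations such as \eqref{eq:PDE}. The second concerns the order of the limits. The results send $N\to\infty$ before $\tau\to0$, so they do not say for which time steps the scheme describes a given large system. We answer both questions for a standard model of a fluid.

Let $\TT=\RR^d/\mathbb Z^d$ with $d\ge1$, let $\Psi\in C^\infty(\TT)$, and let $\eps=N^{-1/d}$ be the distance between neighbouring particles. We study
\begin{equation}\label{eq:SDE}
dX=-\nabla H_N(X)\,dt+\sqrt2\,dW,\qquad
H_N(x)=\sum_{i<j}V\Big(\frac{x_i-x_j}{\eps}\Big)+\sum_i\Psi(x_i),
\end{equation}
started from the Gibbs measure $\mu_N\propto e^{-H_N}dx$. Its empirical measure is $L_N(t)=\frac1N\sum_i\delta_{X_i(t)}$.

\begin{assumption}\label{as:V}
$V(y)=v(|y|)$ with $v\in C^\infty(0,\infty)$. There are $s>d$, $0<r_*<1\le r^*$ and $c,C>0$ such that $v=0$ on $[r^*,\infty)$ and, for $r\le r_*$,
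\[
v(r)\ge cr^{-s},\qquad -v'(r)\ge cr^{-s-1},\qquad |v^{(k)}(r)|\le Cr^{-s-k}\quad(0\le k\le3).
\]
\end{assumption}

An arbitrary attractive well is allowed. The Lennard-Jones potential in $\RR^3$, smoothly cut off at any distance, is an example. The class is invariant under $v\mapsto\beta v(\cdot/a)$, so temperature and mean density are arbitrary. From now on $f$ in \eqref{eq:JKO} is the thermodynamic free energy of $V$ per unit volume (Lemma~\ref{lem:f}), and $P$ is the pressure. We add a constant to $\Psi$ so that $\min\Ff=0$.

To see the terms of order one in \eqref{eq:JKO}, the diverging term has to be removed. We remove it from the probabilities themselves, and define measures on $\Pc(\TT)^2$ by
\[
Q_{N,\tau}(A)=\EE\Big[\exp\Big(\frac N{4\tau}W_2^2\big(L_N(0),L_N(\tau)\big)\Big);\ \big(L_N(0),L_N(\tau)\big)\in A\Big].
\]

\begin{theorem}\label{th:main}
Let $V$ satisfy Assumption~\ref{as:V} and let $\tau_N\to0$. The measures $Q_{N,\tau_N}$ satisfy the large deviation principle with speed $N$ and rate functional
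\[
(\rho_0,\rho_1)\mapsto\tfrac12\Ff(\rho_0)+\tfrac12\Ff(\rho_1)
\]
if and only if $N\tau_N^{d/2}\to\infty$.
\end{theorem}

The initial state has rate $\Ff(\rho_0)$. After conditioning on it, the theorem is a precise form of
\[
\Prob\big(L_N(\tau)\approx\rho\,\big|\,L_N(0)\approx\rho_0\big)\sim
\exp\Big(-N\Big[\frac{W_2^2(\rho_0,\rho)}{4\tau}+\frac12\Ff(\rho)-\frac12\Ff(\rho_0)\Big]\Big).
\]
The condition on $\tau_N$ says that the diffusion length $\sqrt\tau$ is much larger than $\eps$. The ratio may diverge arbitrarily slowly.

The iterated limit follows from the joint one. Since $\Pc(\TT)$ is compact, for fixed $\tau$ the pair $(L_N(0),L_N(\tau))$ satisfies a large deviation principle along a subsequence of $N$ \cite[Lemma 4.1.23]{DZ}. Let $I_\tau$ be the rate along any such subsequence, and put $J_\tau(\rho|\rho_0)=I_\tau(\rho_0,\rho)-\Ff(\rho_0)$.

\begin{corollary}\label{cor:Gamma}
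For every smooth positive probability density $\rho_0$, and every choice of the subsequences,
\[
J_\tau(\,\cdot\,|\rho_0)-\frac{W_2^2(\rho_0,\cdot\,)}{4\tau}\ \xrightarrow[\tau\to0]{\Gamma}\ \frac12\Ff(\,\cdot\,)-\frac12\Ff(\rho_0)\qquad\text{in }\Pc(\TT).
\]
\end{corollary}

The proofs in \cite{DLR,EMR} start from the path-space rate functional of Dawson and G\"artner \cite{DG}, which is available for independent and weakly interacting particles. Among strongly interacting systems, Gavish, Nyquist and Peletier \cite{GNP} obtained such a functional for hard rods on the line, by mapping them to point particles. For pair potentials, Varadhan \cite{Var} derived the nonlinear diffusion equation in dimension one. Uchiyama's extensions to higher dimensions \cite{U94,U00} assume an a priori bound that prevents the energy from concentrating. For deterministic particles with short-range repulsion, McSwiggen and Serfaty \cite{MS} recently proved convergence of the gradient flows in dimension one, where the energy is convex.

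Our proof uses neither a path-space large deviation principle nor geodesic convexity of $\Ff$. The lower bound for the rate combines an integrated Gaussian estimate in the style of Davies \cite{Dav} (see \cite{DS} for configuration spaces) with Bronshtein's bound on the metric entropy of convex functions \cite{Bro}. Bronshtein's exponent $d/2$ produces the time scale. For the recovery sequence we drag the fluid along a Wasserstein geodesic and show that the work done equals the change in free energy. A quasi-static identity of this kind was derived for a one-dimensional chain in \cite{Olla}.

The main new step is to exclude concentration of the stress (Lemma~\ref{lem:conc}). A strongly compressed particle is unstable unless it is pushed from all sides, and a transport map that spreads out the particles then detects a large pressure. The idea of testing a positive stress against a Brenier map is Serre's \cite{Ser}. The block estimates follow the strategy of \cite{GPV,Var}, and the final uniqueness lemma is a localised form of the $H^{-1}$ method of \cite{BC}. We use the repulsive core and the finite range of $V$; we do not prove the recovery sequence for bounded potentials or for hard spheres.

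Section~\ref{sec:prel} collects the tools, and Section~\ref{sec:eq} treats the system in equilibrium. The driven system is analysed in Section~\ref{sec:driven}. Sections~\ref{sec:lower} and~\ref{sec:rec} contain the lower bound and the recovery sequence. Section~\ref{sec:nec} shows that the time scale is necessary.

\section{Preliminaries}\label{sec:prel}

We give $\Pc(\TT)$ the metric $W_2$, with balls $B_\delta(\rho)$. The heat kernel of $\Delta$ on $\RR^d$ at time $\gamma$ is $h_\gamma$; it acts on periodic measures by convolution. Constants $c,C$ may change from line to line and do not depend on $N$ or $\tau$. Throughout, $\tau\le1$, $N$ is large, and $m=1+s/d>2$.

We need two facts about transport. Let $\mathsf Q_t\varphi(x)=\min_y\{\varphi(y)+|x-y|^2/2t\}$, which solves $\partial_t\phi+\frac12|\nabla\phi|^2=0$ almost everywhere. Kantorovich duality \cite{Vil} gives
\begin{equation}\label{eq:dual}
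\frac12W_2^2(\alpha,\beta)=\max_\varphi\Big\{\int\mathsf Q_1\varphi\,d\beta-\int\varphi\,d\alpha\Big\}.
\end{equation}
The maximum is attained in the class $\mathcal C$ of periodic $\sqrt d$-Lipschitz functions with $\varphi(0)=0$ and $\varphi+|x|^2/2$ convex. Secondly, if $\alpha,\beta$ have smooth positive densities, the optimal $\varphi$ is smooth and $I+\nabla^2\varphi>0$ \cite{Cor}.

We shall often use the microscopic positions $y_i=x_i/\eps$, which lie in a torus $\TT_N$ of volume $N$. Set
\[
\omega=\sum_i\delta_{y_i},\quad y_{ij}=y_i-y_j,\quad r_{ij}=|y_{ij}|,\quad \hat y_{ij}=y_{ij}/r_{ij},\quad U=\sum_{i<j}V(y_{ij}),
\]
where $y_{ij}$ is the shortest representative. Further put $r_i=\min(1,\min_{j\ne i}r_{ij})$ and $\Vc=\sum_ir_i^{-s}\ge N$.

The points $y_j$ with $r_j\ge r_i$ are $r_i$-separated. Hence at most $Cr_i^{-d}$ of them lie within distance $r^*$ of $y_i$, and the sum of $r_{ij}^{-s}$ over those with $j\neq i$ is at most $Cr_i^{-s}$. Charging each pair to the member with the smaller $r_i$, and using $s>d$, we find
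\begin{equation}\label{eq:stable}
\sum_{i\ne j}r_{ij}^{-s}\le C\Vc,\qquad c\Vc-CN\le U\le C\Vc .
\end{equation}

Tile $\TT_N$ by cubes $z$ with sides between $1$ and $2$. Write $i\sim z$ if $y_i$ is within distance $3r^*$ of $z$, and let $n_z=\#\{i\sim z\}$. The balls $B(y_i,r_i/2)$ are disjoint, so $\sum_{i\sim z}r_i^d\le C$. H\"older's inequality with the weights $r_i^d$ gives
\begin{equation}\label{eq:cell}
\Big(\sum_{i\sim z}r_i^{-a}\Big)^{\frac{b+d}{a+d}}\le C\sum_{i\sim z}r_i^{-b}\qquad(0\le a\le b).
\end{equation}
In particular $\sum_zn_z^m\le C\Vc$. These estimates also hold for finite configurations in $\RR^d$.

The \emph{stress} is the matrix-valued measure
\[
\Sigma=\omega I-\sum_{i<j}y_{ij}\otimes\nabla V(y_{ij})\int_0^1\delta_{y_j+uy_{ij}}\,du .
\]
It satisfies $|\Sigma|(z)\le C\sum_{i\sim z}r_i^{-s}$ and, for $C^1$ vector fields $\xi$,
\begin{equation}\label{eq:stress}
\sum_i\big(\dv\xi(y_i)-\xi(y_i)\cdot\nabla_iU\big)=\int\nabla\xi:d\Sigma .
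\end{equation}
We write $\Sigma_N$ for the image of $\Sigma/N$ under $y\mapsto\eps y$.

Finally, let $Z(D,n)=\frac1{n!}\int_{D^n}e^{-U}dy$ for $D\subset\RR^d$. By \eqref{eq:stable} the potential is stable, so Ruelle's theorem \cite[Theorem 3.4.4]{Rue} applies. There is a continuous convex $f$ on $[0,\infty)$, with $f(0)=0$, such that
\begin{equation}\label{eq:thermo}
-|D|^{-1}\log Z(D,n)-f(n/|D|)\to0
\end{equation}
when $D$ grows through parallelepipeds of a fixed shape, uniformly for $n/|D|$ bounded.

\begin{lemma}\label{lem:f}
We have $c\rho^m-C\le f(\rho)\le C(1+\rho^m)$ and $f\in C^1(0,\infty)$. The pressure $P$, with $P(0)=0$, is continuous and nondecreasing, and $0\le P(\rho)\le C(1+\rho^m)$.
\end{lemma}

\begin{proof}
The lower bound on $f$ follows from \eqref{eq:stable} and \eqref{eq:cell}. The upper bound follows by confining the particles near the sites of a grid. Under the Gibbs measure in a cube $D$ at density $\rho$, \eqref{eq:stable} gives $\EE e^{c\Vc}\le e^{C_\rho|D|}$, and so $\EE\Vc\le C_\rho|D|$. For small $t$ we have $U(e^ty)+U(e^{-t}y)-2U(y)\le Ct^2\Vc$. By a change of variables and Jensen's inequality,
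\[
\log Z(e^tD,n)+\log Z(e^{-t}D,n)-2\log Z(D,n)\ge-C_\rho t^2|D| .
\]
Thus $e^{dt}f(e^{-dt}\rho)+e^{-dt}f(e^{dt}\rho)-2f(\rho)\le C_\rho t^2$, so the convex function $f$ has no corner. Convexity also shows that $P$ is nondecreasing and that $0\le P(\rho)\le f(2\rho)-2f(\rho)$.
\end{proof}

We set $\Ff(\rho)=\infty$ if $\rho$ has no density. Then $\Ff$ is lower semicontinuous. By Jensen's inequality, $\Ff(h_\gamma*\rho)\to\Ff(\rho)$ as $\gamma\to0$, so smooth positive densities are dense in energy.

\section{Particle system and equilibrium large deviations}\label{sec:eq}

The function $e^{-H_N/2}$ is smooth and vanishes exactly at collisions. Hence \eqref{eq:SDE} has a stationary reversible solution in which particles never collide \cite{MZ}. Its generator is $\Lc=\Delta-\nabla H_N\cdot\nabla$. For $\Phi(x)=\sum_i\phi(x_i)$, identity \eqref{eq:stress} reads
\begin{equation}\label{eq:gen}
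\frac1N\Lc\Phi=\langle\Sigma_N,\nabla^2\phi\rangle-\langle L_N,\nabla\Psi\cdot\nabla\phi\rangle .
\end{equation}

The next lemma is a version of a classical result on fluids in slowly varying fields \cite{MP}. We prove it because we need control of the initial data on small scales.

\begin{lemma}\label{lem:static}
\begin{enumerate}
\item For every $\rho$, $\ \lim_{\delta\to0}\limsup_N\frac1N\log\mu_N(L_N\in B_\delta(\rho))\le-\Ff(\rho)$.
\item Let $\rho_0$ be smooth and positive, and let $k_N\to\infty$ be integers with $k_N\eps\to0$. There are events $E_N$ on which $W_\infty(L_N,\rho_0)\le C/k_N$, and for which $\frac1N\log\mu_N(E_N)\to-\Ff(\rho_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove both statements for $\hat\mu_N=\frac{N^N}{N!}e^{-H_N}dx$.

1. By \eqref{eq:stable}, $\hat\mu_N(\Vc>MN)\le e^{(C-cM)N}$, so we may restrict to $\Vc\le MN$. Partition $\TT$ into cubes $D$ of side $1/k$ whose boundaries are $\rho$-null. Consider the shifts of this partition by $2jr^*\eps(1,\dots,1)$ for $1\le j\le\eps^{-1/2}$. An interacting pair is separated by at most $d$ of them. So for each configuration there is a shift for which the interaction between different cubes is $O(MN\sqrt\eps)$. We discard this interaction, sum over the polynomially many shifts and occupation numbers, and use \eqref{eq:thermo}. The limit in question is then at most the larger of $C-cM$ and
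\[
-\sum_Dk^{-d}f\big(k^d\rho(D)\big)-\int\Psi\,d\rho .
\]
Let $M\to\infty$ and $k\to\infty$, and use lower semicontinuity.

2. List the cubes $D_1,D_2,\dots$ of side $1/k_N$ so that consecutive ones are adjacent. Define integers $n_j$ by $n_1+\dots+n_j=\lfloor N\rho_0(D_1\cup\dots\cup D_j)\rfloor$. Let $E_N$ be the event that, for every $j$, exactly $n_j$ particles lie in $D_j$, all at distance more than $r^*\eps$ from its boundary. The monotone coupling along the list moves mass by at most one cube, which gives the bound on $W_\infty$. On $E_N$ different cubes do not interact, so \eqref{eq:thermo} gives $\frac1N\log\hat\mu_N(E_N)\to-\Ff(\rho_0)$.

By compactness, density in energy and $\min\Ff=0$, the two statements show that $\hat\mu_N$ has total mass $e^{o(N)}$. Hence they also hold for $\mu_N$.
\end{proof}

\section{Driven trajectories}\label{sec:driven}

In this section $\rho_0,\rho_1$ are smooth positive densities, and constants may depend on them. We assume
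\[
\tau=\tau_N\to0,\qquad T:=\tau/\eps^2=(N\tau^{d/2})^{2/d}\to\infty .
\]
Let $\phi_t=\mathsf Q_t\varphi$, where $\varphi$ is optimal in \eqref{eq:dual} for $(\rho_0,\rho_1)$. This function is smooth on $[0,1]\times\TT$. The flow of $\nabla\phi_t$ consists of the diffeomorphisms $S_t=\mathrm{id}+t\nabla\varphi$, and $\rho_t=(S_t)_\#\rho_0$ is the geodesic. Put $\Phi_t(x)=\sum_i\phi_t(x_i)$.

We measure time in units of $\tau$ and add a driving force:
\begin{equation}\label{eq:driven}
dX=\big(\nabla\Phi_t(X)-\tau\nabla H_N(X)\big)dt+\sqrt{2\tau}\,dW,\qquad t\in[0,1].
\end{equation}
The initial law is $\mu_N(\,\cdot\,|E_N)$, with $E_N$ from Lemma~\ref{lem:static} and $\eps\ll1/k_N\ll\sqrt\tau$. By Girsanov's theorem this process is well defined and has no collisions. In this section $L_N(t)$ and $\EE$ refer to \eqref{eq:driven}, and $\Eb=\int_0^1\EE\,dt$.

\begin{proposition}\label{pr:work}
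We have $\EE W_2^2(L_N(1),\rho_1)\to0$ and
\[
\frac1N\int_0^1\Lc\Phi_t(X(t))\,dt\to\Ff(\rho_0)-\Ff(\rho_1)\qquad\text{in }L^1 .
\]
\end{proposition}

The proof needs five auxiliary lemmas. We call a bounded measurable field $\xi(t,y)\in\RR^{dN}$ \emph{admissible} if it is Lipschitz in $y\in\TT_N^N$, uniformly in $t$, and $|\xi\cdot\nabla U|\le C_\xi\Vc$.

\begin{lemma}\label{lem:apriori}
For all $t\in[0,1]$, $\EE\Vc\le CN$ and $\EE W_2^2(L_N(t),\rho_t)\le C\tau$. For every admissible $\xi$,
\begin{equation}\label{eq:IBP}
\big|\Eb[\dv\xi-\xi\cdot\nabla U]\big|\le C(N/T)^{1/2}\big(\Eb|\xi|^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $N$ and replace $v$ by $v_k=\theta_k\circ v$. Here $\theta_k$ is smooth, concave, equal to the identity on $(-\infty,k]$ and constant on $[2k,\infty)$. Concavity gives $r|v_k'|\le C(v_k+C)$. For $k$ large depending on $N$, the regularised Hamiltonian $H^k$ therefore satisfies
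\[
\Vc^k:=N+\sum_{i<j}\big(|v_k|+r|v_k'|\big)(r_{ij})\le C(H^k+CN).
\]
Indeed, this follows from \eqref{eq:stable} if no pair has $v(r_{ij})>k$, and from $k\gg N^2$ otherwise.

Let $\mu^k$ be the Gibbs measure of $H^k$. Let $\pi_t$ be the law of the regularised process, with the same initial law as before. It has a smooth positive density for $t>0$. Write $\mathcal H_t$ and $\mathcal I_t$ for its relative entropy and Fisher information with respect to $\mu^k$. Then $\mathcal H_0\le CN$. Since $\mu^k(e^{c\Vc^k})\le e^{CN}$, the entropy inequality gives $\EE\Vc^k\le C(\mathcal H_t+N)$. Moreover
\[
\frac d{dt}\mathcal H_t+\tau\mathcal I_t=\EE\big[\nabla\Phi_t\cdot\nabla H^k-\Delta\Phi_t\big]\le C\EE\Vc^k .
\]
By Gronwall's lemma, $\EE\Vc^k\le CN$ and $\tau\int_0^1\mathcal I_t\,dt\le CN$.

The function $G_t(x)=W_2^2\big(\frac1N\sum_i\delta_{S_t^{-1}(x_i)},\rho_0\big)$ is constant along the flow of $\nabla\Phi_t$, and $|\nabla G_t|^2\le CG_t/N$. Hence $\frac d{dt}\EE G_t\le C\tau(\EE G_t\,\mathcal I_t/N)^{1/2}$. Since $G_0\le C\tau$, we get $\EE G_t\le C\tau$.

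Integration by parts and the Cauchy--Schwarz inequality give \eqref{eq:IBP} for the regularised system. Here we use that the Fisher information in the variables $y$ is $\eps^2\mathcal I_t$, and that the external force has norm at most $C\eps\sqrt N\le C\sqrt{N/T}$.

As $k\to\infty$ the laws converge in total variation, because the original process has no collisions. This proves the first two bounds, and \eqref{eq:IBP} for fields supported away from collisions. For a general admissible $\xi$, apply this to $\chi(U/k)\xi$, where $\chi$ is a cutoff equal to $1$ near $0$. The extra term $k^{-1}\chi'(U/k)\,\xi\cdot\nabla U$ is bounded by $C\Vc/k$ and vanishes in the limit.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:conc}
There is $\theta>0$ such that $\Eb\sum_ir_i^{-s-\theta}\le CN$.
\end{lemma}

\begin{proof}
Define the length scales $\lambda_i=(\sum_{j\ne i}r_{ij}^{-s-2})^{-1/(s+2)}$. They satisfy $\lambda_i\le r_{ij}$ and $|\nabla_i\lambda_i|\le1$. By \eqref{eq:stable}, $\sum_i\lambda_i^{-s}\le C\Vc$, so
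\begin{equation}\label{eq:count0}
\Eb\#\{i:\lambda_i\le2\lambda\}\le C\lambda^sN .
\end{equation}
For small $\lambda$, let $\mathcal N=\{i:\lambda/2<\lambda_i\le\lambda\}$. We shall prove that
\begin{equation}\label{eq:count}
\Eb\#\mathcal N\le C\lambda^{s+2\theta}N,\qquad 2\theta=\min\{\tfrac12,\ s-1,\ 1-\tfrac2m\}.
\end{equation}
Summation over dyadic $\lambda$ then gives the lemma.

Fix a small $\delta>0$, to be chosen in Step 2. Call $i\in\mathcal N$ \emph{regular} if
\[
\text{(a)}\ \sum_{j:\,r_{ij}>r_*}r_{ij}^{-s}\le\lambda^{-s-1/2},\qquad
\text{(b)}\ |\nabla_iU|\le\lambda^{-s-1/2},\qquad
\text{(c)}\ \nabla_i^2U\ge-\delta\lambda^{-s-2}I .
\]

\emph{Step 1: few particles are irregular.} By \eqref{eq:stable} and Markov's inequality, the mean number that violate (a) is at most $C\lambda^{s+1/2}N$.

Let $e$ be a unit vector and $\partial=e\cdot\nabla_i$. Let $\chi_i\in[0,1]$ be Lipschitz functions supported in $\{\lambda/4\le\lambda_i\le2\lambda\}$. On this set $|\nabla_i^kU|\le C\lambda^{-s-k}$ for $k=1,2,3$. Apply \eqref{eq:IBP} to $\xi_i=\chi_i^2(\partial U)e$ and use Young's inequality:
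\begin{equation}\label{eq:witten}
\Eb\sum_i\chi_i^2\Big(\frac12(\partial U)^2-\partial^2U\Big)\le4\,\Eb\sum_i|\nabla_i\chi_i|^2+CN .
\end{equation}
First let $\chi_i$ be a cutoff in $\lambda_i/\lambda$ that equals $1$ for $i\in\mathcal N$. Then \eqref{eq:count0} and \eqref{eq:witten} give $\Eb\sum_{i\in\mathcal N}|\nabla_iU|^2\le C\lambda^{-2}N$. So the mean number that violate (b) is at most $C\lambda^{2s-1}N$.

If (c) fails, then $\partial^2U\le-\frac34\delta\lambda^{-s-2}$ for some $e$ in a fixed finite set. Multiply $\chi_i$ by a cutoff in $\lambda^{s+2}\partial^2U$ that equals $1$ below $-\frac34\delta$ and vanishes above $-\frac12\delta$. We still have $|\nabla_i\chi_i|\le C/\lambda$. By \eqref{eq:count0} and \eqref{eq:witten}, the mean number that violate (c) is at most $C\lambda^{s+2}(\lambda^{s-2}+1)N$. All three bounds are within \eqref{eq:count}.

\emph{Step 2: a regular particle is pushed from all sides.} Let $\sum'$ denote the sum over $j\ne i$ with $r_{ij}\le r_*$. For regular $i$, (a) gives $\sum'r_{ij}^{-s-2}\ge\frac12\lambda^{-s-2}$. For every unit vector $e$,
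\[
-\delta\lambda^{-s-2}\le\partial^2U\le{\sum}'r_{ij}^{-s-2}\big(C(e\cdot\hat y_{ij})^2-c\big)+C\lambda^{-s-1/2},
\]
because $\nabla^2V$ has the negative eigenvalue $v'(r)/r$ in the transverse directions. We take $\delta=c/8$, with $c$ from this display. It follows that $\sum'r_{ij}^{-s-2}(e\cdot\hat y_{ij})^2\ge c\lambda^{-s-2}$, and hence $\sum'|v'(r_{ij})|\,|e\cdot\hat y_{ij}|\ge c\lambda^{-s-1}$. By (a) and (b), the same sum with $e\cdot\hat y_{ij}$ in place of its modulus is $O(\lambda^{-s-1/2})$. Therefore
\begin{equation}\label{eq:sides}
{\sum}'r_{ij}^{-s-1}(e\cdot\hat y_{ij})_+\ge c\lambda^{-s-1}\qquad\text{for all unit vectors }e .
\end{equation}

\emph{Step 3: a field that spreads out the particles.} Let $\Wc(y)$ be the quadratic transport distance on $\TT_N$ between $\omega$ and $\rho_t(\eps\,\cdot)$, both of which have mass $N$. By Lemma~\ref{lem:apriori}, $\Eb\Wc^2\le CNT$. On $\RR^{dN}$ the function $\Wc$ is periodic and $1$-Lipschitz, and $\Gamma(y)=\frac12|y|^2-\frac12\Wc(y)^2$ is convex. Each $y$ has a unique decomposition
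\[
y=(1-\lambda)y'+\lambda b,\qquad b\in\partial\Gamma(y').
\]
The map $y\mapsto b$ is monotone and Lipschitz. So $\xi=b-y$ is periodic and Lipschitz, and $\dv\xi\ge-dN$. Also $|b-y'|\le\Wc(y')\le\Wc(y)+\lambda|b-y'|$, which gives $|\xi|\le\Wc(y)$.

By duality for the configuration $y'$, there is a convex $\psi$ on $\RR^d$, with $\psi-|\cdot|^2/2$ periodic, that has two properties. The function $y\mapsto\Gamma(y)-\sum_i\psi(y_i)$ is maximal at $y'$, and the optimal plan moves the unit mass at $y_i'$ into $\partial\psi(y_i')$. The first property implies $b_i\in\partial\psi(y_i')$. The second shows that the convex set $\partial\psi(y_i')$ has volume at least $1/\max\rho_t$. It therefore contains a point $b_i-c_0e_i$, where $|e_i|=1$ and $c_0>0$ is a constant.

Put $b_{ij}=b_i-b_j$ and $\sigma_{ij}=b_{ij}\cdot y_{ij}/r_{ij}^2$, using the same representatives as for $y_{ij}$. Since $(1-\lambda)(y_i'-y_j')=y_{ij}-\lambda b_{ij}$, monotonicity of $\partial\psi$ gives
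\[
b_{ij}\cdot(y_{ij}-\lambda b_{ij})\ge0,\qquad (b_{ij}-c_0e_i)\cdot(y_{ij}-\lambda b_{ij})\ge0 .
\]
The first inequality yields $0\le\sigma_{ij}\le1/\lambda$ and $\lambda|b_{ij}|\le r_{ij}\sqrt{\lambda\sigma_{ij}}$. In particular $\xi$ is admissible. The second then yields
\[
(e_i\cdot\hat y_{ij})_+\le C\sigma_{ij}r_{ij}+\sqrt{\lambda\sigma_{ij}} .
\]
Insert this in \eqref{eq:sides}, and set $Y_i=\sum'\sigma_{ij}r_{ij}^{-s}$. The Cauchy--Schwarz inequality gives $c\lambda^{-s-1}\le CY_i+C(Y_i\lambda^{-s-1})^{1/2}$. Hence
\begin{equation}\label{eq:gain}
Y_i\ge c\lambda^{-s-1}\qquad\text{for every regular }i .
\end{equation}

\emph{Step 4: few particles are regular.} We have $-\xi\cdot\nabla U=\sum_{i<j}-r_{ij}v'(r_{ij})(\sigma_{ij}-1)$. For this field the right-hand side of \eqref{eq:IBP} is at most $C(N/T)^{1/2}(NT)^{1/2}=CN$. Thus
\begin{equation}\label{eq:virialbound}
\Eb\sum_iY_i\le CN+C\,\Eb\sum_{r_*<r_{ij}\le r^*}\sigma_{ij}.
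\end{equation}
To bound the last sum, note that $b_i=\mathsf b(y_i)$, where $\mathsf b=((1-\lambda)(\partial\psi)^{-1}+\lambda\,\mathrm{id})^{-1}$. This map is the gradient of a convex function, and $\mathsf b-\mathrm{id}$ is periodic. Let $o_z$ be the oscillation of $\mathsf b$ on the $3r^*$-neighbourhood of the cube $z$. The gradient of a convex function on a ball is bounded by the $L^1$ norm of the function on the doubled ball \cite[Section 6.3]{EG}. Subtracting an affine function and using Poincar\'e's inequality, we get $o_z\le C\int\dv\mathsf b$, with the integral over a fixed larger neighbourhood of $z$. Therefore $\sum_zo_z\le CN$. By H\"older's inequality,
\[
\sum_{r_*<r_{ij}\le r^*}\sigma_{ij}\le C\sum_zn_z^2\min(\lambda^{-1},o_z)\le C\Big(\sum_zn_z^m\Big)^{2/m}\lambda^{-2/m}N^{1-2/m}\le C\lambda^{-2/m}\Vc .
\]
By \eqref{eq:gain} and \eqref{eq:virialbound}, the mean number of regular particles is at most $C\lambda^{s+1-2/m}N$. This proves \eqref{eq:count}.
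\end{proof}

Let $p=1+\theta/(s+d)$. Lemma~\ref{lem:conc} and \eqref{eq:cell} give $\Eb\sum_z(|\Sigma|(z)^p+n_z^{mp})\le CN$. Consequently
\begin{equation}\label{eq:UI}
\frac1N\Eb\int_{\TT_N}(\eta*|\Sigma|)^p+(\eta*\omega)^{mp}+P(\eta*\omega)^p\,dy\le C
\end{equation}
whenever $\eta$ is a heat kernel at a time at least $1$, or $\eta=\eta_\ell=\ell^{-d}\mathbf 1_\Lambda$ with $\Lambda$ the centred cube of side $\ell\ge1$. We write $\Sigma^\ell=\eta_\ell*\Sigma$ and $\rho^\ell=\eta_\ell*\omega$.

\begin{lemma}\label{lem:one}
$\displaystyle\lim_{\ell\to\infty}\limsup_{N\to\infty}\frac1N\Eb\int_{\TT_N}|\Sigma^\ell-P(\rho^\ell)I|\,dy=0$.
\end{lemma}

\begin{proof}
View the periodic configuration from a uniformly distributed point, at a uniformly distributed time. The resulting point processes have intensity one, so they are tight. Any limit point $\Theta$ is stationary and satisfies $\EE_\Theta\sum_{y_i\in[0,1]^d}r_i^{-s}\le C$. The variables $\Sigma(\Lambda)$ and $n=\omega(\Lambda)$ are $\Theta$-almost surely continuous. By \eqref{eq:UI}, it suffices to prove that $\ell^{-d}\Sigma(\Lambda)-P(n/\ell^d)I\to0$ in $\Theta$-probability as $\ell\to\infty$, uniformly in $\Theta$.

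We first identify the conditional laws of $\Theta$, as in \cite{AKR}. Let $U_\Lambda$ be the energy inside $\Lambda$, and $U_\partial$ the interaction across its boundary. Let $\Xi$ be a smooth permutation-equivariant vector field, compactly supported in the set of $k$ distinct points in the interior of $\Lambda$. Let $g$ be a bounded, Lipschitz, local function of the exterior configuration. We require that $g$ vanishes if an exterior point is close to $\partial\Lambda$, or if too many exterior points lie within distance $2r^*$ of $\Lambda$. Consider the field that moves the particles in $\Lambda$ by $g\,\Xi$ if there are exactly $k$ of them, and is zero otherwise. Its integral over all translates of $\Lambda$ is admissible and has bounded components. Since $T\to\infty$, \eqref{eq:IBP} yields
\[
\EE_\Theta\big[g\,\mathbf 1_{n=k}\big(\dv\Xi-\Xi\cdot\nabla(U_\Lambda+U_\partial)\big)\big]=0 .
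\]
The set of distinct points is connected up to permutations. So, given $n$ and the exterior, the interior points have a density proportional to $e^{-U_\Lambda-U_\partial}$. The normalising constant is at least $Z(\Lambda^-,n)$, where $\Lambda^-$ is $\Lambda$ without its boundary layer of width $r^*$.

Fix a matrix $A$, and let $M=I+tA$ with $t>0$ small. By a change of variables, the conditional expectation of
\[
(\det M)^n\exp\big(U_\partial+U_\Lambda(y)-U_\Lambda(My)\big)
\]
is at most $Z(M\Lambda,n)/Z(\Lambda^-,n)$. Taylor's formula gives
\[
n\log\det M+U_\Lambda(y)-U_\Lambda(My)=tA:\Sigma(\Lambda)+\mathcal R,\qquad \EE_\Theta|\mathcal R|\le C(t^2\ell^d+\ell^{d-1}).
\]
Also $\EE_\Theta|U_\partial|\le C\ell^{d-1}$. By Markov's inequality, with probability at least $1-e^{-\sqrt\ell}$,
\[
tA:\Sigma(\Lambda)\le\log\frac{Z(M\Lambda,n)}{Z(\Lambda^-,n)}+|\mathcal R|+|U_\partial|+\sqrt\ell .
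\]
The density $\rho=n/\ell^d$ has mean one. For bounded $\rho$, \eqref{eq:thermo} shows that the logarithm divided by $\ell^d$ converges uniformly to
\[
f(\rho)-\det M\,f(\rho/\det M)=tP(\rho)\operatorname{tr}A+o(t).
\]
The error $o(t)$ is uniform because $P$ is continuous. Divide by $t\ell^d$, let $\ell\to\infty$ and then $t\to0$. Applying the result to $\pm A$, with $A$ in a basis, proves the claim.
\end{proof}

\begin{lemma}\label{lem:two}
$\displaystyle\lim_{\gamma\to0}\limsup_{N\to\infty}\Eb\int_\TT\big|h_{\gamma\tau}*\Sigma_N-P(h_{\gamma\tau}*L_N)I\big|\,dx=0$.
\end{lemma}

\begin{proof}
We work in microscopic variables. Let $h=h_{\gamma T}$ and $K=\int_0^{\gamma T}h_u\,du$, so that $\Delta K=h-\delta_0$ and $\|\nabla K\|_1\le C\sqrt{\gamma T}$. Put $g=\arctan\rho^\ell$ and
\[
\xi_i=(\eta_\ell*\nabla K*g)(y_i).
\]
This field is admissible, and $|\xi_i|\le C\sqrt{\gamma T}$. The periodisation of $\eta_\ell*\nabla K$ is bounded by $C\ell^{1-d}$. Moving $y_i$ by a distance $u$ changes $g$ by at most $Cu/\ell$ in $L^1$. So the dependence of $g$ on $y_i$ contributes $O(\ell^{-d})$ to $\dv_i\xi_i$. By \eqref{eq:stress} and \eqref{eq:IBP},
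\[
\frac1N\Big|\Eb\int\Sigma^\ell:(\nabla^2K*g)\,dy\Big|\le C\sqrt\gamma+C\ell^{-d}.
\]
By the Calder\'on--Zygmund inequality, $\nabla^2K*g$ is bounded in $L^q(dy/N)$ for every $q<\infty$, uniformly in $N,\ell,\gamma$. Lemma~\ref{lem:one} and \eqref{eq:UI} therefore allow us to replace $\Sigma^\ell$ by $P(\rho^\ell)I$. Write $a=\rho^\ell(y)$ and $a'=\rho^\ell(y')$. After symmetrising, we obtain
\[
\limsup_\ell\limsup_N\frac1N\Eb\iint h(y-y')\big(P(a)-P(a')\big)(\arctan a-\arctan a')\,dy\,dy'\le C\sqrt\gamma .
\]
The integrand is nonnegative. On bounded sets, $|P(a)-P(a')|\le\delta+C_\delta(P(a)-P(a'))(\arctan a-\arctan a')$ for every $\delta>0$. With \eqref{eq:UI} this gives
\begin{equation}\label{eq:twoblock}
\frac1N\Eb\iint h(y-y')\,|P(a)-P(a')|\,dy\,dy'\to0,
\end{equation}
where the limits are taken in the order $N\to\infty$, $\ell\to\infty$, $\gamma\to0$.

We use one elementary fact. Suppose that probability measures $\nu_k$ on $[0,\infty)$ have bounded $m$-th moments, and that $\int|P-c_k|\,d\nu_k\to0$ for some constants $c_k$. Then $P(\int a\,d\nu_k(a))-c_k\to0$. Indeed, any limit of the $\nu_k$ is carried by a level set of $P$. This set is an interval, so it contains the mean.

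Apply this to the law of $\rho^\ell(y')$ under $h(y-y')\,dy'$. By \eqref{eq:twoblock} and \eqref{eq:UI}, both $P(h*\rho^\ell)$ and $h*P(\rho^\ell)$ are asymptotically equal to $P(\rho^\ell)$ in mean. By Lemma~\ref{lem:one}, so is $h*\Sigma^\ell$, up to the factor $I$. Finally $\|h*\eta_\ell-h\|_1\to0$ as $N\to\infty$, so the average over $\Lambda$ can be dropped.
\end{proof}

It remains to exclude oscillations of the pressure on scales of order $\sqrt\tau$ and larger. The following estimate needs no strict monotonicity of $P$ and no upper bound on the density.

\begin{lemma}\label{lem:pde}
Let $\mathsf a_t$, $t\in[0,1]$, be a $C^1$ family of positive definite matrices, and let $\chi(y)=\exp(-\sqrt{1+|y|^2})$. Let $u,q\ge-C_0$ be functions on $[0,1]\times\RR^d$ with $uq\ge0$, $\iint\chi|u|<\infty$ and $\iint\chi|q|\le M$. Suppose that, in the weak sense,
\[
\partial_tu=\kappa\,\mathsf a_t:\nabla^2q,\qquad u(0)=0,
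\]
where $\kappa>0$ and $\kappa M\le1$. Then for every $\delta\in(0,1)$,
\[
\iint\chi^2uq\le C(1+M)\sqrt\delta+C_\delta\kappa M^2 .
\]
The constants depend only on $d$, $C_0$, and bounds for $\mathsf a$, $\mathsf a^{-1}$ and $\dot{\mathsf a}$.
\end{lemma}

\begin{proof}
Let $w=\chi u$. Since $|\nabla\chi|+|\nabla^2\chi|\le C\chi$, the equation gives
\begin{equation}\label{eq:weak}
|\langle w_t,g\rangle|\le C\kappa M\|g\|_{C^2}.
\end{equation}
Taking $g=1$ and using $w\ge-C_0\chi$, we find $\|w_t\|_1\le C$.

For $\gamma>0$ define
\[
K_t=(1-\mathsf a_t:\nabla^2)^{-1}h_\gamma=\int_0^\infty e^{-\sigma}g_\sigma\,d\sigma,
\]
where $g_\sigma$ is the Gaussian with covariance $2(\gamma I+\sigma\mathsf a_t)$. Let $\psi=K_t*w_t$ and $e(t)=\langle w_t,\psi\rangle\ge0$. In Fourier variables $|\partial_t\hat K_t|\le C\hat K_t$. Hence $e'\le C_1e+2\kappa\int q\,\mathsf a_t:\nabla^2(\chi\psi)$. We have $e(0)=0$ and $\mathsf a_t:\nabla^2\psi=\psi-h_\gamma*w$, so
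\[
B(\gamma):=\iint e^{-C_1t}\chi q\,(h_\gamma*w)\le C\iint\chi|q|\,(|\psi|+|\nabla\psi|).
\]

Set $A(\gamma)=\sup_{\gamma'\ge\gamma}\iint\chi|q|\,(h_{\gamma'}*|w|)$, which is finite. For $\sigma\le\delta$ we have $g_\sigma+|\nabla g_\sigma|\le C\sigma^{-1/2}h_{C(\gamma+\sigma)}$. For $\sigma\ge\delta$ we use \eqref{eq:weak} and $\|g_\sigma\|_{C^3}\le C_\delta$. This gives
\begin{equation}\label{eq:BA}
B(\gamma)\le C\sqrt\delta\,A(\gamma)+C_\delta\kappa M^2 .
\end{equation}
The negative parts of $q$ and $w$ are bounded, so
\begin{equation}\label{eq:sign}
|q(y)|\,|w(y')|\le q(y)w(y')+C\big(|q(y)|+|w(y')|\big).
\end{equation}
It follows that $A(\gamma)\le C\sup_{\gamma'\ge\gamma}B(\gamma')+C(1+M)$. Using \eqref{eq:BA} with one small fixed $\delta$, we conclude that $A(\gamma)\le C(1+M)$ for all $\gamma$. Now insert this in \eqref{eq:BA} with arbitrary $\delta$, and let $\gamma\to0$. By \eqref{eq:sign}, the integrand of $B(\gamma)$ is bounded below by functions that converge in $L^1$. Fatou's lemma completes the proof.
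\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:work}]
The first assertion is contained in Lemma~\ref{lem:apriori}. Differentiating in Lagrangian coordinates gives
\[
\frac d{dt}\Ff(\rho_t)=\int\big(\rho_t\nabla\Psi\cdot\nabla\phi_t-P(\rho_t)\Delta\phi_t\big)\,dx .
\]
By \eqref{eq:gen} and Lemma~\ref{lem:apriori}, it therefore suffices to prove that
\[
D_N:=\Eb\Big|\langle\Sigma_N,\nabla^2\phi_t\rangle-\int P(\rho_t)\Delta\phi_t\,dx\Big|\to0 .
\]
We may pass to subsequences.

\emph{Step 1: blow-up at the scale $\sqrt\tau$.} Let $x$ be uniformly distributed on $\TT$ and independent of the particles. Put $z_t=S_t(x)$, $A_t=\nabla^2\phi_t(z_t)$ and $\bar\rho_t=\rho_t(z_t)$. Define measures on $\RR^d$, in density notation, by
\[
\varrho^N_t(y)=L_N(t)(z_t+\sqrt\tau\,y),\qquad \varsigma^N_t(y)=\Sigma_N(t)(z_t+\sqrt\tau\,y).
\]
The law of $z_t+\sqrt\tau y$ has a density bounded above and below, uniformly in $t$ and $y$. So \eqref{eq:UI} and Lemma~\ref{lem:two} give, uniformly in $y$,
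\begin{gather}
\limsup_N\Eb\big[(h_\gamma*|\varsigma^N|)^p(y)+(h_\gamma*\varrho^N)^{mp}(y)\big]\le C,\label{eq:b1}\\
\lim_{\gamma\to0}\limsup_N\Eb\big|h_\gamma*\varsigma^N-P(h_\gamma*\varrho^N)I\big|(y)=0 .\label{eq:b2}
\end{gather}
For $\zeta\in C_c^\infty(\RR^d)$, It\^o's formula and \eqref{eq:gen} give
\begin{equation}\label{eq:ito}
d\langle\varrho^N_t,\zeta\rangle=\big(\langle\varrho^N_t,A_ty\cdot\nabla\zeta\rangle+\langle\varsigma^N_t,\nabla^2\zeta\rangle\big)dt+d\mathcal R_t .
\end{equation}
The remainder $\mathcal R$ consists of a drift of mean size $O(\sqrt\tau)$ and a martingale of variance $O(1/(N\tau^{d/2}))$. Both tend to zero. Since $W_\infty(L_N(0),\rho_0)=o(\sqrt\tau)$, the initial measure $\varrho_0^N$ converges to the constant $\rho_0(x)$.

By \eqref{eq:b1} and \eqref{eq:ito}, $\varrho^N$ is tight as a continuous path of Radon measures, and $\varsigma^N_t\,dt$ is tight as a Radon measure. Let $(x,\varrho,\varsigma)$ be a limit in law. The bounds \eqref{eq:b1} and \eqref{eq:b2}, integrated over balls, pass to the limit by lower semicontinuity. Letting $\gamma\to0$, we see that $\varrho$ and $\varsigma$ are functions, that $\varsigma=P(\varrho)I$, and that
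\begin{equation}\label{eq:b3}
\Eb\int_B\big(\varrho^{mp}+P(\varrho)^p\big)\,dy\le C\qquad\text{for every unit ball }B .
\end{equation}
Moreover, almost surely,
\[
\partial_t\varrho+\dv(\varrho A_ty)=\Delta P(\varrho),\qquad\varrho_0\equiv\rho_0(x).
\]

\emph{Step 2: the limiting pressure is constant in space.} Let $F_t=\nabla S_t(x)$ and $j_t=\det F_t$. Then $\dot F_t=A_tF_t$ and $j_t\bar\rho_t=\rho_0(x)$. For $R\ge1$ set
\[
u(t,y)=j_t\big(\varrho_t(RF_ty)-\bar\rho_t\big),\qquad q(t,y)=j_t\big(P(\varrho_t(RF_ty))-P(\bar\rho_t)\big).
\]
These functions satisfy the equation of Lemma~\ref{lem:pde} with $\kappa=R^{-2}$ and $\mathsf a_t=F_t^{-1}F_t^{-\mathsf T}$. They are bounded below, and $uq\ge0$. By \eqref{eq:b3}, $\iint\chi(|u|+|q|)$ has expectation bounded uniformly in $R$. The lemma shows that $\iint\chi^2uq\to0$ in probability as $R\to\infty$. By continuity of $P$, we have $|q|\le\delta+C_\delta uq$ for every $\delta>0$. Together with \eqref{eq:b3}, this gives
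\begin{equation}\label{eq:const}
\lim_{R\to\infty}R^{-d}\,\Eb\int_{|y|\le R}|P(\varrho_t)-P(\bar\rho_t)|\,dy=0 .
\end{equation}

\emph{Step 3: conclusion.} In $D_N$ we may replace $\Sigma_N$ by $h_{\gamma\tau}*\Sigma_N$, and then by $P(h_{\gamma\tau}*L_N)I$, using Lemma~\ref{lem:two}. The lower bound on the density of $z_t+\sqrt\tau y$ gives, for each $R$,
\[
\limsup_ND_N\le C\limsup_{\gamma\to0}\limsup_NR^{-d}\,\Eb\int_{|y|\le R}\big|P(h_\gamma*\varrho^N_t)-P(\bar\rho_t)\big|\,dy ,
\]
with $C$ independent of $R$. The integrands are uniformly integrable by \eqref{eq:b1}. So the right-hand side is $C$ times the expression under the limit in \eqref{eq:const}. Let $R\to\infty$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We return to the stationary process. The lower bound for the rate comes from a non-asymptotic estimate. It uses only reversibility and the form of the noise, and its constant does not depend on the potentials.

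\begin{theorem}[Lower bound]\label{th:lower}
There is $C=C(d)$ such that, for all $N$, $\tau$ and Borel sets $A,B\subset\Pc(\TT)$,
\[
Q_{N,\tau}(A\times B)\le\exp\Big(CN\,(N\tau^{d/2})^{-\frac2{d+2}}\Big)\,\mu_N(L_N\in A)^{1/2}\mu_N(L_N\in B)^{1/2}.
\]
\end{theorem}

\begin{proof}
Measure time in units of $\tau$. Let $\phi$ be smooth with $\partial_t\phi+\frac12|\nabla\phi|^2\le0$, and put
\begin{equation}\label{eq:Y}
\Phi_t(x)=\sum_i\phi_t(x_i),\qquad Y_\phi=\frac1{2\tau}\big(\Phi_1(X(1))-\Phi_0(X(0))\big).
\end{equation}
Following Lyons and Zheng \cite{LZ}, we apply It\^o's formula to the process and to its time reversal, and subtract. The terms containing $\Lc\Phi$ cancel, and we get
\[
2\tau Y_\phi=\int_0^1\partial_t\Phi_t(X(t))\,dt+\frac12(M-M').
\]
Here $M$ and $M'$ are the terminal values of a forward and a backward martingale. Both have quadratic variation $2\tau\Gamma$, where $\Gamma=\int_0^1|\nabla\Phi_t|^2dt$. Hence $e^{Y_\phi}\le\sqrt{\mathcal E\mathcal E'}$, with
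\[
\mathcal E=\exp\Big(\frac M{2\tau}-\frac\Gamma{4\tau}\Big),\qquad \mathcal E'=\exp\Big(-\frac{M'}{2\tau}-\frac\Gamma{4\tau}\Big).
\]
We have $\EE[\mathcal E|X(0)]=\EE[\mathcal E'|X(1)]=1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:davies}
\EE\big[e^{Y_\phi};\,L_N(0)\in A,\ L_N(1)\in B\big]\le\mu_N(L_N\in A)^{1/2}\mu_N(L_N\in B)^{1/2}.
\end{equation}

Bronshtein's theorem \cite{Bro} states that a bounded, uniformly Lipschitz family of convex functions on a cube has an $\eta$-net in the uniform norm with at most $\exp(C\eta^{-d/2})$ elements. Take such a net in $\mathcal C$, with $\eta=\delta\tau$. For each $\varphi$ in the net, mollify $\mathsf Q_t\varphi$ in space and time. By convexity of $|\cdot|^2$, this produces a smooth subsolution $\phi$ within distance $\eta$. Since $\mathsf Q_1$ is a contraction for the uniform norm, \eqref{eq:dual} gives
\[
\frac N{4\tau}W_2^2(L_N(0),L_N(1))\le\max_\phi Y_\phi+CN\delta .
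\]
Summing \eqref{eq:davies} over the net proves the estimate with the prefactor $\exp(C(\delta\tau)^{-d/2}+CN\delta)$. Choose $\delta=(N\tau^{d/2})^{-2/(d+2)}$.
\end{proof}

\section{Recovery sequence}\label{sec:rec}

\begin{theorem}[Recovery sequence]\label{th:rec}
Let $\tau_N\to0$ and $N\tau_N^{d/2}\to\infty$. Let $\rho_0,\rho_1$ be smooth positive densities, let $\delta>0$, and let $\delta_N/\eps\to\infty$. Then
\[
\liminf_N\frac1N\log Q_{N,\tau_N}\big(B_{\delta_N}(\rho_0)\times B_\delta(\rho_1)\big)\ge-\frac12\Ff(\rho_0)-\frac12\Ff(\rho_1).
\]
The same holds along any subsequence of $N$.
\end{theorem}

\begin{proof}
Measure time in units of $\tau$. Let $\mathbb P$ be the law of the stationary process, and $\tilde{\mathbb P}$ that of \eqref{eq:driven}. We choose $k_N$ with $\eps\ll1/k_N\ll\min(\delta_N,\sqrt\tau)$. Under $\tilde{\mathbb P}$, Girsanov's theorem gives
\[
\log\frac{d\tilde{\mathbb P}}{d\mathbb P}=-\log\mu_N(E_N)+\frac1{\sqrt{2\tau}}\int_0^1\nabla\Phi_t\cdot dW+\frac1{4\tau}\int_0^1|\nabla\Phi_t|^2dt .
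\]
Define $Y_\phi$ by \eqref{eq:Y}, with $\phi$ as in Section~\ref{sec:driven}. It\^o's formula and the Hamilton--Jacobi equation give
\[
Y_\phi=\frac12\int_0^1\Lc\Phi_t\,dt+\frac1{\sqrt{2\tau}}\int_0^1\nabla\Phi_t\cdot dW+\frac1{4\tau}\int_0^1|\nabla\Phi_t|^2dt .
\]
The diverging terms in the two formulas are identical. By \eqref{eq:dual}, $Y_\phi\le\frac N{4\tau}W_2^2(L_N(0),L_N(1))$. Also $L_N(0)\in B_{\delta_N}(\rho_0)$ on $E_N$. Therefore
\[
Q_{N,\tau}\big(B_{\delta_N}(\rho_0)\times B_\delta(\rho_1)\big)\ge\mu_N(E_N)\,\tilde\EE\Big[\exp\Big(\frac12\int_0^1\Lc\Phi_t\,dt\Big);\,L_N(1)\in B_\delta(\rho_1)\Big].
\]
By Lemma~\ref{lem:static} and Proposition~\ref{pr:work}, the right-hand side is at least
\[
\exp\Big(-N\Ff(\rho_0)+\frac N2\big(\Ff(\rho_0)-\Ff(\rho_1)\big)-o(N)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:main}]
The bound for closed sets follows from Theorem~\ref{th:lower}, Lemma~\ref{lem:static} and compactness. The bound for open sets follows from Theorem~\ref{th:rec}, since smooth positive densities are dense in energy.
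\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Gamma}]
Let $G_\tau=I_\tau-W_2^2/4\tau$. Apply Theorem~\ref{th:lower} with $\tau$ fixed to small balls, and use Lemma~\ref{lem:static}. This gives $G_\tau(\alpha,\beta)\ge\frac12\Ff(\alpha)+\frac12\Ff(\beta)$ for all $\alpha,\beta$. The liminf inequality follows by lower semicontinuity of $\Ff$.

For the limsup inequality, fix a smooth positive $\rho_1$, a radius $\delta>0$ and a sequence $\tau_k\to0$. Let $g_k$ be the smaller of $k$ and $\min_{\overline B_\delta(\rho_1)}G_{\tau_k}(\rho_0,\cdot)$. By lower semicontinuity and compactness, there is $\delta_k>0$ such that $G_{\tau_k}\ge g_k-1/k$ on $K_k=\overline B_{\delta_k}(\rho_0)\times\overline B_\delta(\rho_1)$. By Varadhan's lemma, we can choose $N_k$ in the subsequence defining $I_{\tau_k}$ so large that
\[
N_k^{-1}\log Q_{N_k,\tau_k}(K_k)\le-g_k+2/k,\qquad N_k^{-1/d}\le\min(\delta_k,\sqrt{\tau_k})/k .
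\]
Theorem~\ref{th:rec} now gives $\limsup_kg_k\le\frac12\Ff(\rho_0)+\frac12\Ff(\rho_1)$. Let $\delta\to0$. The upper Gamma-limit is lower semicontinuous, so density in energy extends the bound to all $\rho_1$.
\end{proof}

\section{Necessity of the time scale}\label{sec:nec}

The large deviation principle of Theorem~\ref{th:main} forces the total mass of $Q_{N,\tau_N}$ to be $e^{o(N)}$. The following estimate therefore completes the proof of that theorem.

\begin{proposition}
For every $T_0$ there is $c>0$ such that $Q_{N,\tau}(\Pc(\TT)^2)\ge e^{cN}$ whenever $N$ is large and $\tau\le T_0\eps^2$.
\end{proposition}

\begin{proof}
By Jensen's inequality it suffices to show that $\EE W_2^2(L_N(0),L_N(\tau))\ge c\tau$.

We first bound the forces in equilibrium. Let $U_i=\sum_{j\ne i}V(y_{ij})$, and fix all particles except the $i$-th. On a subset of $\TT_N$ of volume at least $N/2$, there is no particle within distance $c$, and there are at most $C$ particles within distance $r^*$. On this subset $U_i\le C$. Hence the conditional density of $y_i$ is at most $CN^{-1}e^{-U_i}$, and $\mu_N(U_i>a)\le Ce^{-a}$.

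Let $\nu_i$ be the number of $j\neq i$ with $r_{ij}\le r^*$, and let $w_i$ be the sum of $r_{ij}^{-s}$ over these $j$. Then $w_i\le C(U_i)_++C\nu_i$. By \eqref{eq:cell} and $s>d$, for every $\delta>0$,
\[
\sum_i\nu_i^4\le\sum_zn_z^5\le C\sum_ir_i^{-4d}\le\delta\sum_iw_i^4+C_\delta N .
\]
It follows that $\EE\sum_iw_i^4\le CN$. Since $|\nabla_iU|\le Cw_i^{1+1/s}$, we obtain $\EE|\nabla H_N|^2\le C\eps^{-2}N$. So on $[0,\tau]$ the process has relative entropy at most $\frac\tau4\EE|\nabla H_N|^2\le CN$ with respect to independent Brownian motions with initial law $\mu_N$.

Let $\mathcal B$ be the number of $i$ for which $X_i(\tau)$ lies within distance $\delta\sqrt\tau$ of some $X_j(0)$. For the Brownian motions, given $X(0)$, these events are independent. As $\tau\le T_0\eps^2$, their probabilities satisfy
\[
p_i\le C\delta^d\sum_je^{-r_{ij}^2/(CT_0)}\le C\delta^d\Big(1+\sum_{j\ne i}r_{ij}^{-s}\Big).
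\]
Thus $\sum_ip_i\le C\delta^d\Vc$. The entropy inequality, applied conditionally on $X(0)$, gives for every $a>0$
\[
a\,\EE\mathcal B\le CN+e^a\,\EE\sum_ip_i\le CN+Ce^a\delta^dN .
\]
Choose $a$ large and then $\delta$ small, so that $\EE\mathcal B\le N/2$. Any transport from $L_N(\tau)$ to $L_N(0)$ moves each of the other particles by at least $\delta\sqrt\tau$. Hence $\EE W_2^2(L_N(0),L_N(\tau))\ge\delta^2\tau/2$.
\end{proof}

\end{document}
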